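\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lemm}{Lemma}
\def\R{\mathbb{R}}
\def\p{\partial}
\def\T{^{\top}}
\def\f{\varphi}
\def\g{\gamma}
\def\b{\beta}
\def\e{\varepsilon}
\def\Om{\Omega}

\begin{document}

\title{On infinite B\"acklund cubes and the completeness of superposition
for $(2+1)$-dimensional integrable systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

For the sine-Gordon equation $u_{xt}=\sin u$, Bianchi's permutability theorem
takes a solution $u^{(0)}$ and two of its B\"acklund transforms, with parameters
$\alpha_1$, $\alpha_2$, and returns a fourth solution without integration:
$$
\tan\frac{u^{(12)}-u^{(0)}}{4}=
\frac{\alpha_1+\alpha_2}{\alpha_1-\alpha_2}\,\tan\frac{u^{(1)}-u^{(2)}}{4}.
$$
Repeated use of this formula builds the multisoliton solutions from $u^{(0)}=0$.

For the Ribaucour transformation of orthogonal curvilinear coordinates, and for
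the Moutard transformation, the fourth solution costs a quadrature
\cite{bianchi}. Ganzha and Tsarev \cite{gt} showed that one level higher the
superposition is algebraic again: seven vertices of a cube of triply orthogonal
systems determine the eighth. They conjectured the same for cubes of any finite
dimension. This is now known for generic data, from the vectorial Ribaucour
transformation of Liu and Ma\~nas \cite{lm}, from circular nets and Lie sphere
geometry \cite{bhj,buhj}, and for general submanifolds from the work of Dajczer,
Florit and Tojeiro \cite{dft}.

These theorems construct a cube from its first two levels. They do not say which
solutions the cube can reach, or whether it stays free of singularities on a
given domain. On the first question Ganzha \cite{g1,g2} proved that, for the
Moutard equation and for orthogonal systems in $\R^3$, finitely many
transformations reproduce any finite jet at one point. She conjectured the same
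in $\R^n$. Agreement of jets gives no approximation on a fixed domain. Burstall,
Hertrich-Jeromin and Lara Miro \cite{bhl} joined any two curves by Ribaucour
transformations, and noted that their argument does not extend to higher
dimensions. The convergence theorem of \cite{bms} concerns a different limit,
that of circular lattices of small mesh.

In this paper we prove that {\sl any two} orthogonal systems on a compact box are
opposite vertices of an infinite-dimensional B\"acklund cube. Every vertex of this
cube is nonsingular on the whole box, and the even vertices converge to the
prescribed system in $C^\infty$ along every ascending path. The rate we obtain is
the best possible. We deduce that rational orthogonal systems are dense, and that
Ganzha's conjecture holds with a linear bound on the number of transformations.
The cube theorem is then carried over to the Moutard transformation.
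Table~1 compares these results with the earlier ones.

\begin{table}[ht]
\centering
\begin{tabular}{|c|p{3cm}|p{4.2cm}|p{4.4cm}|}
\hline
 & & Earlier results & This paper \\ \hline
1 & The cube & finite, generic data & infinite, both ends prescribed \\ \hline
2 & Regularity & local & all vertices, on the whole box \\ \hline
3 & What is reached & a finite jet at a point, $n=3$ &
every smooth system, in $C^\infty$, any $n$ \\ \hline
4 & Steps for an $m$-jet & $O(m^2)$, $n=3$ & at most $4n(m+1)+n+4$ \\ \hline
\end{tabular}
\caption{Superposition of Ribaucour transformations in $\R^n$.}
\end{table}

Two tools come from soliton theory. Formula (\ref{GEN}) below is a dressing
formula of the kind introduced for the Lam\'e equations by Zakharov \cite{zakh},
written in the vectorial form of \cite{lm}. The flow (\ref{FLOW}) is a squared
eigenfunction symmetry, and the link between such flows and binary Darboux
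transformations is known (see \cite{os}). What we add is that every deformation
of an orthogonal system is such a flow, that the flow can be integrated globally,
and that the result can be factored into a cube without singularities.

We first recall the definitions. Let $n\ge2$ and let $D=I_1\times\dots\times I_n$
be a product of compact intervals containing $0$. All functions are $C^\infty$ up
to the boundary, $\|\cdot\|_r$ is the $C^r$ norm, and $\p_i=\p/\p u_i$. Repeated
indices are not summed. We write $O(N^{-\infty})$ for a quantity that is
$O(N^{-d})$ for every $d$. A sequence or matrix is {\sl rapidly decreasing} if its
entries are $O(N^{-\infty})$, where $N$ is the largest index of the entry.

{\bf Definition 1.} An {\sl orthogonal system} is a map $x:D\to\R^n$ with
$\p_ix=H_iX_i$, where $H_i>0$ and $X_1,\dots,X_n$ are orthonormal.

Put $\b_{ik}=\p_iH_k/H_i$, and also $X_0=x$, $\b_{0k}=H_k$. Then
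\begin{equation}\label{FR}
\p_kX_i=\b_{ik}X_k,\qquad 0\le i\le n,\quad 1\le k\le n,\quad i\ne k .
\end{equation}
We consider scalar solutions $\g=(\g_0,\dots,\g_n)$ of the same system,
\begin{equation}\label{LIN}
\p_k\g_i=\b_{ik}\g_k ,
\end{equation}
and attach to each of them $\f=\g_0$ and $v=\sum_{i\ge1}\g_iX_i$. Then
$d\f=v\cdot dx$ and $\p_kv$ is parallel to $X_k$. The {\sl Ribaucour transform}
of $x$ defined by $\g$ is $x-2\f v/|v|^2$. It is nonsingular if $v\ne0$ and the
transform is an immersion. A constant unit vector $v=\nu$ with $\f=\nu\cdot x+L$
gives the reflection in a hyperplane.

We use two classical facts, both obtained by successive approximations. First,
linear Volterra equations and systems of the second kind with smooth kernels, in
one or several variables, have unique solutions, which are smooth in the
variables and in parameters. The second is Darboux's theorem \cite{darboux} for
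the compatible system (\ref{LIN}). Let $I_0=\{0\}$ and let $\Gamma$ be the
disjoint union of $I_0,\dots,I_n$. The {\sl axis data} $f\in C^\infty(\Gamma)$ of
$\g$ consist of $f_0=\g_0(0)$ and the restrictions $f_i$ of $\g_i$ to the $i$-th
axis. Each $f$ determines exactly one solution on $D$, this solution depends
smoothly on parameters, and $\|\g\|_r\le C_r\|f\|_r$. On the coordinate plane
$D_{ij}=\{u_k=0\mbox{ for }k\ne i,j\}$ we have
\begin{equation}\label{RIE}
\g_i=f_i(u_i)+\int_0^{u_i}\kappa(u_i,u_j,s)f_i(s)\,ds
+\int_0^{u_j}\kappa'(u_i,u_j,s)f_j(s)\,ds
\end{equation}
with smooth kernels. This includes the cases $i=0$ and $j=0$, with $u_0=0$.

{\bf Definition 2.} Let $\g^a$ be a finite or countable family of solutions of
(\ref{LIN}). Let $V$ be the matrix with columns $v^a$, let $\f$ be the column
$(\f^a)$, and let $\Om$ be a matrix function with
\begin{equation}\label{OM}
d\Om=V\T dV,\qquad \Om+\Om\T=V\T V .
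\end{equation}
The {\sl B\"acklund cube} with the data $(V,\f,\Om)$ is the family of maps
\begin{equation}\label{CUBE}
x^{(S)}=x-V_S\Om_S^{-1}\f_S ,
\end{equation}
where $S$ runs over the finite sets of indices and the subscript denotes the
corresponding submatrix. The cube is {\sl regular} if at every point of $D$ all
$\Om_S$ are invertible, all $x^{(S)}$ are immersions, and
$x^{(S\cup\{a\})}\ne x^{(S)}$ for $a\notin S$.

The form $V\T dV$ is closed, so $\Om$ exists and is unique up to a constant skew
matrix. We need the following results of \cite{lm} and \cite[\S\S3, 4]{dft}. If
$\Om_S$ is invertible, then $Q=1-V_S\Om_S^{-1}V_S\T$ is orthogonal and
$dx^{(S)}=Q(dx-dV_S\,\Om_S^{-1}\f_S)$. So an immersed $x^{(S)}$ is an orthogonal
system with the frame $\pm QX_i$. For $a,b\notin S$ the quantities
\begin{equation}\label{SCH}
\begin{gathered}
\tilde v^a=v^a-V_S\Om_S^{-1}\Om_{Sa},\qquad
\tilde\f^a=\f^a-\Om_{aS}\Om_S^{-1}\f_S,\\
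\tilde\Om_{ab}=\Om_{ab}-\Om_{aS}\Om_S^{-1}\Om_{Sb}
\end{gathered}
\end{equation}
are the data of a cube over $x^{(S)}$, whose vertex $S'$ is $x^{(S\cup S')}$. In
particular $\tilde\Om_{aa}=\frac12|\tilde v^a|^2$, and each edge is a Ribaucour
transformation. The components of $\tilde v^a$ in the frame $QX_i$ are
\begin{equation}\label{GT}
\tilde\g^a_i=\g^a_i-\Om_{aS}\Om_S^{-1}(\g_i^b)_{b\in S}.
\end{equation}

\begin{thm}
Let $x$ and $y$ be orthogonal systems on $D$ with the same orientation. There is
a regular B\"acklund cube with initial vertex $x$ and indices $1,2,3,\dots$ such
that for all $r$ and $d$
$$
\|x^{(S)}-y\|_r\le C_{r,d}\,|S|^{-d}
\quad\mbox{for every $S$ of even cardinality $|S|>r$.}
$$
Each point $x^{(S)}(u)$ is a rational function of the points $x(u)$,
$x^{(a)}(u)$, $x^{(ab)}(u)$ with $a,b\in S$. If $x$ and $y$ are injective, the
cube can be chosen with all vertices injective.
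\end{thm}

{\sl Proof}. Suppose first that the frames of $x$ and $y$ agree at $u=0$. The
maps $x(0)+(x(tu)-x(0))/t$, $0\le t\le1$, are orthogonal systems that join $x$
smoothly to its affine part at $0$. The same holds for $y$, and the two affine
parts are joined by a straight segment. After reparametrization we have a smooth
family $x_t$ of orthogonal systems with $x_0=x$ and $x_1=y$, whose frame at $u=0$
does not depend on $t$. All $x_t$ are injective if $x$ and $y$ are. A dot will
denote $\p/\p t$.

Let $f^1,f^2,\dots$ be the Chebyshev polynomials of the intervals $I_i$, extended
by zero to $\Gamma$, together with the function $1$ on $I_0$, in order of degree.
Their $C^r$ norms grow polynomially. The smooth functions on $\Gamma$ and on
$\Gamma\times\Gamma$ are exactly the series in $f^a$ and in $f^a\otimes f^b$ with
rapidly decreasing coefficients. Let $\g^a$ be the solution of (\ref{LIN}) for
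$x_t$ with axis data $f^a$, and let $g_i$ be the row $(\g^1_i,\g^2_i,\dots)$, so
that $V=\sum_{i\ge1}X_ig_i$.

\begin{lemm}
There is a skew matrix $B=B_t$, smooth in $t$ and rapidly decreasing uniformly
in $t$, such that
\begin{equation}\label{VAR}
\dot X_i=-VBg_i\T,\qquad 0\le i\le n .
\end{equation}
\end{lemm}

Define a skew matrix $\omega$ of order $n+1$ by $\omega_{ij}=X_i\cdot\dot X_j$ for
$i\ge1$, $j\ge0$. We must solve $\omega_{ij}=-g_iBg_j\T$. By (\ref{FR}),
$$
\p_k\omega_{ij}=\b_{ik}\omega_{kj}+\b_{jk}\omega_{ik}
\qquad(i,j,k\mbox{ distinct},\ k\ge1).
$$
By (\ref{LIN}), the functions $g_iBg_j\T$ satisfy the same equations.
Integrating the $(i,j)$ equations from the plane $D_{ij}$ gives a Volterra
system, so a skew solution is determined by the restrictions of $\omega_{ij}$ to
$D_{ij}$. It is therefore enough to match these restrictions.

We look for the skew kernel $K=\sum B_{ab}f^a\otimes f^b$, requiring it to vanish
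on every $I_i\times I_i$. Let $K_{ij}$ be its restriction to $I_i\times I_j$. By
(\ref{RIE}) and $K_{ji}(s',s)=-K_{ij}(s,s')$, on $D_{ij}$ the function
$g_iBg_j\T$ equals $K_{ij}(u_i,u_j)$ plus integrals of $K_{ij}$, with smooth
kernels, over
$$
[0,u_i]\times\{u_j\},\qquad \{u_i\}\times[0,u_j],\qquad [0,u_i]\times[0,u_j].
$$
For each pair $i<j$ we thus have one Volterra equation of the second kind. Its
solution is smooth in $(t,u_i,u_j)$, which proves Lemma 1.

For two solutions of (\ref{LIN}) put
$$
W(\g,\g')=\tfrac12\,v(0)\cdot v'(0)+\int_0^u v\cdot dv' .
$$
For any family of solutions the matrix $W=(W(\g^a,\g^b))$ satisfies (\ref{OM}).

\begin{lemm}
Multiply the solutions $\g^a$ for $x_0=x$ by suitable positive constants, and
form $V$, $\f$, $W$ from them. These matrices are then rapidly decreasing in every
$C^r$ norm, and there is a continuous curve of skew matrices $A_t$, rapidly
decreasing uniformly in $t$ and with $A_0=0$, such that $1+A_tW$ is invertible on
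$\ell^2$ at every point of $D$ and
\begin{equation}\label{GEN}
x_t=x-V(1+A_tW)^{-1}A_t\f .
\end{equation}
\end{lemm}

We transport solutions of (\ref{LIN}) along the family $x_t$ by the equation
\begin{equation}\label{FLOW}
\dot\g=-\sum_{a,b}W(\g,\g^a)B_{ab}\,\g^b .
\end{equation}
On the $i$-th axis,
$W(\g,\g^a)=\frac12\sum_{j\ge1}f_j(0)\g^a_j(0)+\int_0^{u_i}f_i\,X_i\cdot\p_iv^a\,du_i$.
Hence the axis data of (\ref{FLOW}) form a linear ordinary differential equation
for $f$, whose operator is bounded on every $C^r(\Gamma)$ and continuous in $t$.
Its propagator $U_t$ and the inverse $U_t^{-1}$ are bounded on every
$C^r(\Gamma)$, uniformly in $t$.

Let $\g$ be the solution for $x_t$ with axis data $U_tf$. We claim that
(\ref{FLOW}) holds on all of $D$. Applying $\p_k$ to (\ref{VAR}) and comparing
with the $t$-derivative of (\ref{FR}) gives
$\dot\b_{ik}X_k=-(\p_kV)Bg_i\T$. Also
$\p_kW(\g,\g^a)=\g_k\,X_k\cdot\p_kv^a$. It follows that both sides of
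(\ref{FLOW}) satisfy
$$
\p_k\zeta_i-\b_{ik}\zeta_k=\dot\b_{ik}\g_k .
$$
They have the same axis data, so they coincide.

The kernel $\sum B_{ab}\,U_t^{-1}f^a\otimes U_t^{-1}f^b$ is smooth and skew, and
it is continuous in $t$ in every $C^r$ norm. Write it as
$\sum\dot A_{ab}f^a\otimes f^b$ and put $A_t=\int_0^t\dot A\,dt$. Then
$K=\sum\dot A_{ab}\,U_tf^a\otimes U_tf^b$. So (\ref{VAR}) and (\ref{FLOW}) remain
true if we replace $B$ by $\dot A$ and $\g^a$ by the transported solutions, with
axis data $U_tf^a$. From now on $g_i$, $V_t$, $\f_t$, $W_t$ refer to these
solutions. Their entries grow polynomially in every $C^r$ norm.

Put $\mu_a=(2^{-a}+\sup_{t,b}|\dot A_{ab}|)^{1/4}$. This sequence is rapidly
decreasing, and $|\dot A_{ab}|\le\mu_a^2\mu_b^2$. Multiply the $a$-th solution by
$\mu_a$ and divide $\dot A_{ab}$ by $\mu_a\mu_b$. Now all our matrices are rapidly
decreasing, and we treat them as compact operators on $\ell^2$.

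Equations (\ref{VAR}) and (\ref{FLOW}) read $\dot X_i=-V_t\dot Ag_i\T$ and
$\dot g_i\T=-W_t\dot Ag_i\T$. They imply
\begin{equation}\label{RIC}
\dot x_t=-V_t\dot A\f_t,\quad \dot\f_t=-W_t\dot A\f_t,\quad
\dot V_t=-V_t\dot AW_t,\quad \dot W_t=-W_t\dot AW_t .
\end{equation}
The first two are the case $i=0$. Dropping the index $t$, the third is
$\dot V=-V\dot AV\T V+V\dot AW\T$ combined with (\ref{OM}). For the fourth,
$$
d\dot W=\dot V\T dV+V\T d\dot V=(W\T-V\T V)\dot A\,dW-dW\,\dot AW=-d(W\dot AW).
$$
At $u=0$ the frame is constant in $t$, so $V\dot AV\T=0$ there. Since
$W=\frac12V\T V$ at this point, $\dot V$, $\dot W$ and $W\dot AW$ all vanish at
$u=0$. This proves (\ref{RIC}).

Now consider
$$
Z=W_t+W_tA_tW_0-W_0,\qquad z=\f_t+W_tA_t\f_0-\f_0 .
$$
By (\ref{RIC}), $\dot Z=-W_t\dot AZ$ and $\dot z=-W_t\dot Az$. Both vanish at
$t=0$, hence for all $t$. Then $(1-A_tW_t)(1+A_tW_0)=1-A_tZ=1$, so $1+A_tW_0$ is
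invertible by the Fredholm alternative. Finally,
$$
\p_t(V_t+V_tA_tW_0)=-V_t\dot AZ=0,\qquad
\p_t(x_t+V_tA_t\f_0)=-V_t\dot Az=0 .
$$
Thus $V_t=V_0(1+A_tW_0)^{-1}$ and $x_t=x-V_tA_t\f_0$, which proves Lemma 2.

Next we split (\ref{GEN}) into single transformations. We write $x^{[N]}$ for the
vertex $S=\{1,\dots,N\}$ of a cube.

\begin{lemm}
There is a cube over $x$ in which, for every $N$, the matrix $\Om_{\{1,\dots,N\}}$
is invertible, $x^{[N]}$ is an immersion and $x^{[N]}\ne x^{[N-1]}$ at every point
of $D$, and in which $\|x^{[2N]}-y\|_r=O(N^{-\infty})$ for every $r$. If all $x_t$
are injective, so are all $x^{[N]}$.
\end{lemm}

Take $V$, $\f$, $W$ from Lemma 2. Choose a unit vector $\nu$ and a constant $L$
with $\nu\cdot x_t+L>0$ on $D$ for all $t$. Adjoin a new index $*$ with
$$
v^*=\nu,\quad \f^*=\nu\cdot x+L,\quad W_{**}=\tfrac12,\quad W_{a*}=0,\quad
W_{*a}=\nu\cdot v^a .
$$
Equations (\ref{OM}) still hold. Let $e_a$ and $e=e_*$ be the basis vectors of the
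enlarged space $\ell^2$, and extend $A_t$ by zero. For a bounded skew operator $A$
and a vector $p$ put
\begin{gather*}
R=(1+AW)^{-1}A,\qquad x[A]=x-VR\f,\\
\tilde v=V(1-RW)p,\qquad \tilde\f=p\T(1-WR)\f,\qquad
x[A,p]=x[A]-2\tilde\f\tilde v/|\tilde v|^2 .
\end{gather*}
If $A$ has zero $*$-row and $p=e$, then $\tilde v=\nu$ and
$\tilde\f=\nu\cdot x[A]+L$. In that case $x[A,e]$ is the mirror image of $x[A]$ in
the hyperplane $E$ defined by $\nu$ and $L$.

By compactness of $[0,1]\times D$ there is $\delta\in(0,1]$ with the following
property. If $\|A-A_t\|\le\delta$ for some $t$ and $|p-e|\le\delta$, then on all of
$D$ the operator $1+AW$ is invertible, $\tilde v\ne0$, and $x[A]$, $x[A,p]$ are
immersions lying strictly on opposite sides of $E$. They are injective if all
$x_t$ are, since injective immersions of $D$ form a $C^1$-open set. The map
$A\mapsto x[A]$ is Lipschitz near $A_1$, from the operator norm to each $C^r$
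norm.

Write $p\wedge q=pq\T-qp\T$. We represent $A_1$ as a series of terms
$\e\,e_a\wedge e_b$ with $|\e|\le\delta^2/4$, whose partial sums stay within
$\delta/2$ of the curve $A_t$. To do this, measure matrices by the sum of the
absolute values of their entries. Truncate all $A_t$ to one finite block, leaving
tails smaller than $\delta^2/4$. Subdivide $[0,1]$ so that consecutive $A_t$
differ by less than $\delta^2/4$. Pass from each truncated matrix to the next, one
pair of entries at a time. After reaching the truncation of $A_1$, add its
remaining entries in order of increasing $\max(a,b)$. After $j$ terms only entries
with $\max(a,b)\ge\mathrm{const}\cdot\sqrt j$ are missing (for large $j$), so the
remainder is $O(j^{-\infty})$.

Now split each term in two:
\begin{equation}\label{SPL}
\e\,e_a\wedge e_b=(e+\delta e_a)\wedge\frac{\e}{\delta}\,e_b
+e\wedge\Big(-\frac{\e}{\delta}\,e_b\Big).
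\end{equation}
Each summand has operator norm at most $2|\e|/\delta\le\delta/2$. We obtain
$A_1=\sum_jp_j\wedge q_j$ with $|p_j-e|\le\delta$. The partial sums $A^j$ lie
within $\delta$ of the curve, and $\|A^j-A_1\|=O(j^{-\infty})$.

Let $P$ be the matrix with columns $p_1,q_1,p_2,q_2,\dots$, and let $J$ be block
diagonal with blocks
$\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. Then
$(VP,\ P\T\f,\ J+P\T WP)$ are the data of a cube. Keeping only the first $2j$
columns, we have $PJ^{-1}P\T=A^j$. Hence $J+P\T WP$ is invertible together with
$1+A^jW$, and
$$
P(J+P\T WP)^{-1}P\T=(1+A^jW)^{-1}A^j .
$$
Therefore $x^{[2j]}=x[A^j]$. By (\ref{SCH}), $x^{[2j+1]}=x[A^j,p_{j+1}]$, and the
leading minor of order $2j+1$ is that of order $2j$ multiplied by
$\frac12|\tilde v|^2\ne0$. Consecutive vertices lie on opposite sides of $E$. This
proves Lemma 3.

So far only one path in the cube is under control. The next lemma makes every
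path follow it.

\begin{lemm}
Suppose that in a cube over $x$ all matrices $\Om_{\{1,\dots,N\}}$ are invertible
on $D$. For any positive numbers $\eta_N$ there is a second infinite cube over $x$
in which all $\Om_S$ are invertible on $D$, and whose vertices satisfy
$\|x^{(S)}-x^{[N]}\|_N\le\eta_N$ whenever $|S|=N$. Here $x^{[N]}$ belongs to the
first cube.
\end{lemm}

Choose $\delta_N\in(0,1]$ so that changing each entry of the first $N$ data by at
most $\delta_N$ in $C^N$ keeps $\Om$ invertible and moves the vertex by at most
$\eta_N$ in $C^N$. Fix distinct numbers $\lambda_1,\lambda_2,\dots\in[0,1]$. For
$|S|=N$ and $m>N$, define $r_{mj}$ by
$$
\lambda^{m-1}\equiv\sum_{j=1}^Nr_{mj}\lambda^{j-1}
\pmod{\textstyle\prod_{a\in S}(\lambda-\lambda_a)} .
$$
The $r_{mj}$ are polynomials in the $\lambda_a$, so $|r_{mj}|\le C_m$ with a
constant $C_m\ge1$ independent of $S$. Let $M_m\ge1$ bound the $C^m$ norms of all
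entries of the data with indices at most $m$. Choose $\rho_m>0$ with
$$
2m\rho_mC_mM_m\le2^{-m}\min(\delta_1,\dots,\delta_m),
$$
and put $c_m=\rho_1\cdots\rho_m$. Let $\Lambda$ be the matrix with entries
$\Lambda_{ma}=c_m\lambda_a^{m-1}$. The data of the second cube are
$(V\Lambda,\ \Lambda\T\f,\ \Lambda\T\Om\Lambda)$. These series converge in every
$C^r$, and (\ref{OM}) is preserved.

The vertex (\ref{CUBE}) depends only on the span of the columns of $\Lambda$ with
indices in $S$. The $a$-th column equals $\sum_{j\le N}c_j\lambda_a^{j-1}w_j$,
where
$$
w_j=e_j+\sum_{m>N}\frac{c_m}{c_j}\,r_{mj}\,e_m .
$$
By the Vandermonde determinant, $w_1,\dots,w_N$ is a basis of this span. For $m>N$
the coefficient of $e_m$ is at most $\rho_mC_m\le1$ in absolute value. Group the
terms of each series by their largest index $m$. We find that the data in the
basis $w_j$ differ from the first $N$ original data by at most
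$\sum_{m>N}2m\rho_mC_mM_m\le\delta_N$ in $C^N$. This proves Lemma 4.

We now drop the assumption on the frames. Reflect $x$ in two distinct parallel
hyperplanes, and then in an even number of further hyperplanes that bring its
frame at $0$ to that of $y$. Place each mirror so that it misses the system being
reflected. These reflections can be put in front of the chain of Lemma 3. Indeed,
let $(V,\f,\Om)$ be data over the reflection of $x$ defined by $\nu$ and $L$, and
let $Q=1-2\nu\nu\T$. Then
$$
(\nu,\ QV),\qquad \begin{pmatrix}\nu\cdot x+L\\ \f\end{pmatrix},\qquad
\begin{pmatrix}1/2&\nu\T QV\\0&\Om\end{pmatrix}
$$
are data over $x$, and (\ref{SCH}) applied to the first index returns
$(V,\f,\Om)$. So Lemma 3 holds for the given $x$ and $y$, with $x^{[2]}$ a
nontrivial translate of $x$.

Apply Lemma 4 with $\eta_N\le2^{-N}$ small enough to preserve the open conditions:
immersion, injectivity where assumed, pointwise distinctness of consecutive
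levels, and pointwise distinctness of the second level from $x$. The resulting
cube is regular and satisfies the estimate of the theorem.

It remains to express the vertices through the first two levels. Put
$z_S=-2(x^{(S)}-x)/|x^{(S)}-x|^2$ for $|S|=1,2$, and
$G_{ab}=\Om_{ab}/(\f^a\f^b)$. Then $z_a=v^a/\f^a$ and
$G_{ab}+G_{ba}=z_a\cdot z_b$. For $S=\{a,b\}$, formula (\ref{CUBE}) gives
$|x^{(ab)}-x|^2=|z_a-z_b|^2/\det G_S$, so $z_a\ne z_b$, and
$$
z_{ab}=\frac{(G_{bb}-G_{ab})z_a+(G_{aa}-G_{ba})z_b}{\frac12|z_a-z_b|^2}.
$$
Consequently $G_{aa}=\frac12|z_a|^2$,
$G_{ab}=\frac12|z_b|^2-\frac12(z_{ab}-z_b)\cdot(z_a-z_b)$, and for every $S$
$$
x^{(S)}=x-\sum_{a,b\in S}(G_S^{-1})_{ab}\,z_a .
$$
Theorem 1 is proved.

Formula (\ref{GEN}) at $t=1$ is of independent use. Up to an isometry of $\R^n$,
it expresses every orthogonal system on $D$ through the solutions of (\ref{LIN})
for one fixed seed and a constant skew matrix. Here are two consequences.

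\begin{thm}
{\rm(a)} For every orthogonal system $y$ on $D$ and all large $N$ there are
orthogonal systems $y_N$, given by rational functions of degree at most $N$
without poles on $D$, such that $\|y_N-y\|_r=O(N^{-\infty})$ for every $r$.

{\rm(b)} Let $x$, $y$ be orthogonal systems near a point of $\R^n$, and let
$m\ge1$. A chain of at most $4n(m+1)+n+4$ Ribaucour transformations, nonsingular
near this point, takes $x$ to a system with the same $m$-jet as $y$.
\end{thm}

{\sl Proof}. (a) Take the Cartesian seed $x=\sum u_iY_i(0)$, where $Y_i$ is the
frame of $y$. Then $\g_i^a$ is a constant multiple of $f^a_i(u_i)$ for $i\ge1$, so
the entries of $V$, $\f$, $W$ are polynomials. Let $A$ be the truncation of $A_1$
to the leading $m\times m$ block. For large $m$ the map $x[A]$ is an orthogonal
system on $D$, rational of degree $O(m^2)$ by Cramer's rule, and
$\|x[A]-y\|_r=O(m^{-\infty})$.

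(b) Take the point as the origin of a small box. At most $n$ reflections make the
frames agree at $0$, and then $y=x[A_1]$. Consider the vectors $c\in\ell^2$ for
which $Vc$ and $c\T\f$ have zero $m$-jet at $0$. By (\ref{LIN}), these jets are
determined by the $m$-jets of the axis data. So such $c$ form a closed subspace of
codimension at most $n(m+1)+1$. For them $Wc$ and $c\T W$ also have zero $m$-jet,
by (\ref{OM}) and $W(0)=\frac12V\T V(0)$. Let $\Pi$ be the orthogonal projector
onto the orthogonal complement of this subspace, and put $A'=\Pi A_1\Pi$. Then
$$
x[A']=x-V\Pi\,(1+A_1\Pi W\Pi)^{-1}A_1\,\Pi\f
$$
has the same $m$-jet as $y$. Write $A'=\sum_{j=1}^hp_j\wedge q_j$ with
$p_j$, $q_j$ in the range of $\Pi$ and $2h\le n(m+1)+1$.

Call $A$ good if $1+AW$ is invertible and $x[A]$ is an immersion at $u=0$. For
$A=\sum\tau_j\,p_j\wedge q_j$ this means that a certain polynomial in $\tau$ does
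not vanish. It does not vanish at $(0,\dots,0)$ or at $(1,\dots,1)$. Hence for
generic $\tau$ all the points $(\tau_1,\dots,\tau_j,0,\dots,0)$ and
$(1,\dots,1,\tau_{j+1},\dots,\tau_h)$ are good. This joins $0$ to $A'$ by $2h$
steps $A\to A+p\wedge q$ between good operators.

Adjoin the index $*$ and, as in (\ref{SPL}), write
$p\wedge q=(e+\eta p)\wedge q/\eta-e\wedge q/\eta$. Each step becomes four
Ribaucour transformations, through
$$
x[A,e+\eta p],\qquad x[A''],\qquad x[A'',e],\qquad\mbox{where }
A''=A+p\wedge q+e\wedge q/\eta .
$$
The first of these is nonsingular at $0$ for small $\eta$, and the other two for
large $\eta$. The conditions are rational in $\eta$, so all three hold for generic
$\eta$. In total we have used at most $n+8h$ transformations. Theorem 2 is proved.

Part (b) proves the conjecture of \cite{g2}. Part (a) also applies to an immersed
surface in $\R^3$ parametrized by curvature lines over a rectangle. Include it in
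the orthogonal system formed with its nearby parallel surfaces, approximate this
system, and restrict to $u_3=0$. By Dupin's theorem, the surface is a $C^\infty$
limit of surfaces with rational curvature line parametrizations.

We now show that the rate in Theorem 1 cannot be improved. In particular, finite
cubes do not suffice.

\begin{thm}
Let $D=[0,2\pi]^n$, $x=u$, and let $\e_0\ge\e_1\ge\dots$ be a rapidly decreasing
positive sequence. There are a positively oriented orthogonal system $y$ and a
constant $c>0$ such that $\|z-y\|_2\ge c\,\e_N$ for every $N$ and every $z$
obtained from $x$ by $N$ Ribaucour transformations nonsingular on $D$.
\end{thm}

{\sl Proof}. For an orthogonal system $z$, solve (\ref{LIN}) with $f_1=0$ and
$f_2=f$, and let $F_zf$ be the restriction of $\g_1$ to the edge $u_2=2\pi$,
$u_3=\dots=u_n=0$. By (\ref{RIE}), $F_z$ is an integral operator on
$L^2[0,2\pi]$. The successive approximations for its kernel show that it is
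locally Lipschitz in $\b_{12}$, $\b_{21}$ for the uniform norm. So
$\|F_z-F_y\|\le C\|z-y\|_2$ when $z$ is $C^2$-close to $y$.

One Ribaucour transformation $z\to\tilde z$, defined by a solution $\g'$, raises
the rank of $F$ by at most one. Indeed, by (\ref{GT}) it sends $\g$ to
$$
\tilde\g_i=\g_i-\frac{2\tau\g'_i}{|v'|^2},\qquad \tau=\int_0^uv\cdot dv',
$$
up to signs which do not affect the rank. On the first axis $\tau=0$, so
$\tilde f_1=0$. On the second axis $\tilde f_2=Uf$, where $U$ is the identity plus
a Volterra operator and hence invertible. On the edge, $\tau$ is its value at the
corner plus an integral of $\g_1$. Thus $F_{\tilde z}U=U'F_z+(\mbox{rank}\le1)$
for some operator $U'$. Since $F_x=0$, after $N$ steps
$\mathop{\rm rank}F_z\le N$.

Let $\mu_a^2=\sigma\e_{a-1}/a$ with a small $\sigma>0$. Take the two families
$v=\mu_a\sin(au_1)X_1$ and $v=\mu_a\sin(au_2)X_2$, $a\ge1$, with $\f(0)=0$. In
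the corresponding block form let
$A=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, and put $y=x[A]$.
For small $\sigma$ this map is $C^1$-close to $x$. It is the $C^\infty$ limit of
its finite truncations, which have the form (\ref{CUBE}) with $\Om=A^{-1}+W$. So
$y$ is an orthogonal system, and in the limit (\ref{GT}) becomes
$\tilde\g_i=\g_i-(\int_0^uv\T dV)Rg_i\T$.

The matrix $W$ is block diagonal. Its first block vanishes for $u_1=0$, and its
second block vanishes for $u_2=2\pi$. In both cases $(AW)^2=0$, so $R=A-AWA$. Take
$v=f(u_2)X_2$. Then $\tilde f_1=0$ and $\tilde f_2=f$, and on the edge we obtain
$$
(F_yf)(u_1)=\sum_{a\ge1}a\mu_a^2\,\sin(au_1)\int_0^{2\pi}f(s)\cos(as)\,ds .
$$
The singular values of $F_y$ are therefore $\pi\sigma\e_0,\pi\sigma\e_1,\dots$,
and its distance from the operators of rank at most $N$ is $\pi\sigma\e_N$. This
gives the bound for $z$ close to $y$. For the other $z$ it holds because the
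$\e_N$ are bounded. Theorem 3 is proved.

The same method works for the Moutard equation
\begin{equation}\label{MOU}
\p_1\p_2\theta=M\theta
\end{equation}
on a rectangle $D$ with lower left corner $0$. A solution $\theta$ without zeros
transforms $M$ into $M-2\p_1\p_2\log|\theta|$. The data of a cube are now a row
$\Theta=(\theta^a)$ of solutions and a skew matrix $\Om$ with
\begin{equation}\label{OMM}
\p_1\Om=\Theta\T\p_1\Theta-\p_1\Theta\T\Theta,\qquad
\p_2\Om=\p_2\Theta\T\Theta-\Theta\T\p_2\Theta .
\end{equation}
Let $\Delta_S$ be the Pfaffian of $\Om_S$, bordered by $\Theta_S$ when $|S|$ is
odd. The vertices are $M^{(S)}=M-2\p_1\p_2\log|\Delta_S|$. By the Pfaffian formula
of Athorne and Nimmo \cite{an}, $\Delta_{S\cup\{a\}}/\Delta_S$ solves the equation
with potential $M^{(S)}$ and transforms it into $M^{(S\cup\{a\})}$. For even $|S|$
this ratio is $\pm(\theta^a-\Theta_S\Om_S^{-1}\Om_{Sa})$.

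\begin{thm}
For any smooth $M$ and $M'$ on $D$ there is an infinite Moutard cube with initial
vertex $M$ in which no $\Delta_S$ vanishes on $D$, and
$\|M^{(S)}-M'\|_r\le C_{r,d}|S|^{-d}$ for all $r$, $d$ and all $S$ of even
cardinality $|S|>r$.
\end{thm}

{\sl Proof}. Put $M_t=M+t(M'-M)$. The axis data of $\theta$ are $f_0=\theta(0)$
and the restrictions $f_i$ of $\p_i\theta$ to the $i$-th axis. Let $\Theta$
consist of the solutions for $M_t$ with axis data $f^a$. When $f_0=0$, the
functions $\p_1\theta$ and $\p_2\theta$ have the form (\ref{RIE}). So, as in
Lemma 1, a Volterra equation for a skew kernel supported on
$(I_1\times I_2)\cup(I_2\times I_1)$ gives $B$ with
$$
\dot M=-2\,\p_1\Theta\,B\,\p_2\Theta\T=-2\p_2\chi,\qquad
\chi=\p_1\Theta\,B\,\Theta\T .
$$

Let $W$ denote the solution of (\ref{OMM}) that vanishes at $0$. The flow
(\ref{FLOW}) is replaced by $\dot\theta=\zeta$, where
$\zeta=-\Theta Bw$ and $w$ is the column $(W(\theta^a,\theta))$. Since
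$\Theta B\Theta\T=0$, differentiation gives
$$
\p_1\zeta=-\p_1\Theta\,Bw-\chi\theta,\qquad
\p_1\p_2\zeta=M\zeta+\dot M\theta ,
$$
and a formula for $\p_2\zeta$ similar to the first. So the flow is again a bounded
linear equation for the axis data, and its solutions satisfy $\dot\theta=\zeta$ on
all of $D$.

Pass to the transported solutions and rescale as in Lemma 2. Then
$\dot\Theta=-\Theta\dot AW$. Substituting this into (\ref{OMM}), the terms with
$\chi$ and its analogue cancel, and we get $d\dot W=-d(W\dot AW)$. As $W(0)=0$,
this means $\dot W=-W\dot AW$. Exactly as before, $1+A_tW_0$ is invertible and
$$
\Theta_t=\Theta_0(1+A_tW_0)^{-1},\qquad W_t=W_0(1+A_tW_0)^{-1}.
$$
Hence $\p_t\log\det(1+A_tW_0)=\mathop{\rm tr}\dot AW_t$. By (\ref{OMM}),
$\p_1\mathop{\rm tr}\dot AW_t=2\chi$. Therefore
$$
M_t=M-\p_1\p_2\log\det(1+A_tW_0).
$$

We need a substitute for the reflection in Lemma 3. Each $M_t$ has a positive
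solution $e^{\lambda u_1}h$, where $\lambda$ is large and
$$
h=1+\int_0^{u_2}\!\!\int_0^{u_1}e^{-\lambda(u_1-s)}(M_th)(s,s')\,ds\,ds' .
$$
Indeed, the integral operator has uniform norm $O(1/\lambda)$. Finite combinations
of the entries of $\Theta_t$ are dense among the solutions, so $\Theta_te>0$ on
$D$ for some unit vector $e$. By compactness there are finitely many such vectors
and a number $\delta\in(0,1]$ with the following property. For each $t$ and one
of these vectors $e$, the operator $1+AW_0$ is invertible and
$\Theta_0(1+AW_0)^{-1}p>0$ on $D$ whenever $\|A-A_t\|\le\delta$ and
$|p-e|\le\delta$.

Carry out the construction of Lemma 3, using in each splitting (\ref{SPL}) the
vector $e$ that belongs to the nearby point of the curve. For the data
$(\Theta_0P,\ J+P\T W_0P)$, the Pfaffians $\Delta_N=\Delta_{\{1,\dots,N\}}$
satisfy
$$
\Delta_{2j}^2=\det(1+A^jW_0)\ne0,\qquad
\Delta_{2j+1}/\Delta_{2j}=\pm\Theta_0(1+A^jW_0)^{-1}p_{j+1}\ne0 .
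$$
Since $W_0$ is smooth with values in the trace class, the even vertices of this
chain converge to $M'$ at the rate $O(j^{-\infty})$ in every $C^r$. Finally, a
change of basis multiplies $\Delta_S$ by a nonzero constant. So the proof of
Lemma 4 applies, with the data measured in $C^{N+2}$ instead of $C^N$ and $M_m$
bounding their $C^{m+2}$ norms. Theorem 4 is proved.

Thus, for both transformations treated in \cite{gt}, the algebraic superposition
followed by a single passage to the limit yields every smooth solution on a box
from any given one. The cube is far from unique, and our construction need not
respect reductions. It would be interesting to know whether two Egorov systems, or
two solutions of the Novikov--Veselov equation, can be joined by a convergent cube
whose vertices all stay in the same class.

\end{document}
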